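# The widest downward spike of the planar Gaussian free field above a hard wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** Condition the discrete Gaussian free field in a square of side $N$ to be nonnegative on a smaller concentric square. Daviaud proved that the largest box on which the field stays below $1-\eta$ times its typical height has side $N^{(1-\eta)/2+o(1)}$. We show, for every $\eta\in(-1,1)$, that this side length divided by $N^{(1-\eta)/2}(\log N)^{5/16}$ converges in law to a Fréchet variable of index 8. In the limit the box lies on the edge of the wall and is distributed according to the equilibrium measure. We also find the limit law without the wall, where there is no logarithmic correction.

## 1. Introduction

Let $\Phi$ be the discrete Gaussian free field on $V_N=\{1,\dots,N\}^2$. It is centered, and its covariance is the Green function of simple random walk killed on the boundary of $V_N$. Put $g=2/\pi$, fix $l\in(0,1/2)$, and let $V_N^l$ consist of the points at distance at least $lN$ from $V_N^c$. We write $\mathbf P^+$ for the law of $\Phi$ conditioned to be nonnegative on $V_N^l$.

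Bolthausen, Deuschel and Giacomin [5] showed that this conditioning lifts the field to height $(2\sqrt g+o(1))\log N$. Daviaud [9] studied the size of the boxes on which the field nevertheless stays low. With $B(x,a)=x+\{-\lfloor a/2\rfloor,\dots,\lceil a/2\rceil-1\}^2$, the width of the widest *downward spike* is

$$D_N^+(\eta)=\sup\Big\{a\in\mathbb N:\ \max_{B(x,a)}\Phi\le 2\sqrt g(1-\eta)\log N\ \text{ for some }x\in V_N^l\Big\}.\tag{1.1}$$

His main theorem states that $D_N^+(\eta)=N^{(1-\eta)/2+o(1)}$ in $\mathbf P^+$-probability for $0<\eta<1$.

Since then, the extremes of the unconditioned field have been described at the level of limit laws [2, 3, 6, 7]. For the hard wall, Fels, Louidor and Wu [14] found the order of the second term in the log-probability of the conditioning event. Fels, Louidor and Ma [13] identified that term and located the mean height in the bulk up to $O(\log^*N)$. On the binary tree, Fels, Hartung and Louidor [12] described the conditioned field in detail, including its minimum. To our knowledge, Daviaud's exponent has remained the best result on (1.1). Here we determine the limit law.

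Let $\mathcal W=[l,1-l]^2$, and let $\mathfrak p(x)$ be the probability that Brownian motion from $x$ hits $\mathcal W$ before leaving $(0,1)^2$. The equilibrium measure $\kappa=-\frac1{2\pi}\Delta\mathfrak p$ on $(0,1)^2$ is carried by $\partial\mathcal W$ and has no atoms. Its mass is $\kappa(\mathcal W)=\frac1{2\pi}\int|\nabla\mathfrak p|^2$.

**Theorem 1.1.** *There is a universal constant $c_*\in(0,\infty)$ with the following property. Let $-1<\eta<1$ and put*

$$w_N=N^{(1-\eta)/2}(\log N)^{5/16},\qquad c_\eta=c_*\Big(\frac{1-\eta}{1+\eta}\Big)^{3/2}.$$

*Then for every $z>0$,*

$$\lim_{N\to\infty}\mathbf P^+\big(D_N^+(\eta)\le z\,w_N\big)=\exp\big(-c_\eta\,\kappa(\mathcal W)\,z^{-8}\big).$$

We can also say where the spike is.

**Theorem 1.2.** *Let $x_N$ be the center of any box attaining (1.1). Under $\mathbf P^+$, the pair $(x_N/N,\ D_N^+(\eta)/w_N)$ converges in law. The coordinates of the limit are independent, and the first has law $\kappa/\kappa(\mathcal W)$.*

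For the unconditioned field, let $D_N(\eta)$ be the largest side of a box centered in $V_N^l$ on which $\Phi\ge2\sqrt g\,\eta\log N$. By [9, Theorem 1.7], it has the same exponent as $D_N^+(\eta)$. The agreement stops at the exponent.

**Theorem 1.3.** *Let $\mathcal M$ be the limit in law of $g^{-1/2}\max_{V_N^l}\Phi-2\log N+\frac34\log\log N$. For $-1<\eta<1$, the ratio $D_N(\eta)/N^{(1-\eta)/2}$ converges in law to $c_\eta^{1/8}e^{\mathcal M/4}$.*

The proof avoids describing the conditioned field. Its main step, Proposition 4.2, shows that low boxes and low single sites occur at asymptotically proportional rates. The law of the lowest site then follows from a Cameron–Martin shift.

Several ingredients are borrowed. The concentric decomposition comes from Biskup and Louidor [3]. Barrier computations, and the identification of a constant by a Cauchy argument, follow Aïdékon [1] and Bramson, Ding and Zeitouni [6]. Squeezing between two crudely placed barriers parallels the treatment of the Fisher–KPP equation in [17]. The FKG and Brascamp–Lieb inequalities are used as in [5, 9].

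Section 2 fixes notation, Section 3 computes the probability of a spike at a given place, and Section 4 contains the comparison. The theorems are proved in Sections 5 and 6. The proofs of two Gaussian lemmas are postponed to Section 7.

## 2. Notation and tools

We work with $h=\Phi/\sqrt g$. For a finite set $\mathcal D\subset\mathbb Z^2$, let $h^{\mathcal D}$ be the free field in this normalization that vanishes outside $\mathcal D$, and let $G_{\mathcal D}$ be its covariance. Its density is proportional to $e^{-\langle h,h\rangle/2}$, where $\langle f,f\rangle=\frac1{2\pi}\sum_{\text{edges}}(\nabla f)^2$. Given the field outside $\mathcal D'\subset\mathcal D$, the field inside is its harmonic extension plus an independent $h^{\mathcal D'}$.

For real $j\ge0$ let $\mathbb D_j=\{y\in\mathbb Z^2:|y|<e^j\}$. The potential kernel estimates of [16, Section 1.6] give

$$\sigma_j^2:=G_{\mathbb D_j}(0,0)=j+c_0+O(e^{-j}),\tag{2.1}$$

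and, whenever $\mathcal D\supset\mathbb D_j$,

$$G_{\mathcal D}(y,y')=G_{\mathcal D}(0,0)-\log(|y-y'|\vee1)+O(1),\qquad y,y'\in\mathbb D_{j-1/2}.\tag{2.2}$$

We use Harnack's inequality and the gradient estimate for harmonic functions [16, Section 1.7] freely. Let $S_j$ be the value at $0$ of the harmonic extension of the field into $\mathbb D_j$, and put

$$U_j=S_j-2j,\qquad m_R=2\log R-\tfrac34\log(1\vee\log R).$$

We need three known facts.

**(K1)** The maximum of the field on $V_R$, minus $m_R$, is tight [7]. It exceeds $z\ge0$ with probability at most $Ce^{-z}$, by [11, Theorem 1.4] for $z<\sqrt{\log R}$ and by a union bound otherwise. For $B\subset\mathcal D\subset\mathcal D'$, the Markov property gives
$$\mathbf P(\max_Bh^{\mathcal D}\ge t)\le2\,\mathbf P(\max_Bh^{\mathcal D'}\ge t).$$
So the tail bound holds in all domains of diameter $O(R)$.

**(K2)** For the field on $V_R$ and squares $O_1,\dots,O_m\subset(0,1)^2$, the vector $(\max_{RO_i}h-m_R)_i$ converges in law, and the marginals of the limit have no atoms. Indeed, the rescaled local maxima converge to a Cox process of intensity $\mathcal Z(dx)\otimes e^{-2t}dt$, where $\mathcal Z$ is finite and charges every open set [2, Theorem 1.1]. A given Lebesgue-null set is almost surely $\mathcal Z$-null [4], and near-maximal points cluster around local maxima [11, Theorem 1.1].

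**(K3)** A free field conditioned to be nonnegative on a set dominates the unconditioned field and is stochastically increasing in its boundary values (FKG). By the Brascamp–Lieb inequality [8], each linear functional $\chi$ of the conditioned field satisfies $\mathbf Ee^{\chi-\mathbf E\chi}\le e^{v/2}$, where $v$ is its unconditioned variance.

A *width* is an integer $r$ with $r=1$ or $r\ge100$. Define

$$X_y^r=\max_{B(y,r)}h-m_r-2\log r,$$

so that $X^1=h$. An *$r$-cell* is a box $\Gamma$ of the grid of mesh $\lceil r/10\rceil$, and we put $X^r(\Gamma)=\max_\Gamma h-m_r-2\log r$. Every $B(y,r)$ contains an $r$-cell $\Gamma$, and then $X_y^r\ge X^r(\Gamma)$. A "first minimizer" is first in lexicographic order.

**Lemma 2.1.** *The following hold for $z\ge0$, with constants depending only on $C_0$.*

(a) *If $\mathcal D\supset\mathbb D_j$, the oscillation on $\mathbb D_{j-1}$ of the harmonic extension of $h^{\mathcal D}$ into $\mathbb D_j$ exceeds $z$ with probability at most $Ce^{-cz^2}$.*

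(b) *If $\mathcal D$ has diameter at most $C_0R$ and contains a box $B$ of side $R$, then $\mathbf P(\max_Bh^{\mathcal D}\le m_R-z)\le Ce^{-z^{3/2}}$.*

(c) *Let $h$ be a constant plus $h^{\mathcal D}$, possibly conditioned to be nonnegative on a set. For an $r$-cell $\Gamma$ at distance more than $2r$ from $\mathcal D^c$,*
$$\mathbf Ee^{-2X^r(\Gamma)}\le Cr^2\exp\Big(2\max_{y\in\Gamma}G_{\mathcal D}(y,y)-2\min_{\operatorname{dist}(y,\Gamma)\le2r}\mathbf Eh_y\Big).$$

(d) *If $\mathcal D\supset\mathbb D_{\log R+1}$ has diameter at most $C_0R$ and $r\le R$, then for $h^{\mathcal D}$,*
$$\mathbf P\Big(\min_{B(0,R)}X^r\ge-2\log R+\tfrac34\log\big(2+\log\tfrac Rr\big)+z\Big)\le Ce^{-cz}.$$

## 3. A spike at a prescribed place

After an exponential change of measure, $j\mapsto U_j$ is essentially a Brownian path, and it approximately determines the lowest spike on each scale. Being the lowest spike thus becomes a barrier event. The error in the position of the barrier is harmless when both ends of the path are far from it.

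In this section $n$ is a large real parameter and $\varepsilon\in(0,1/100]$ is fixed and sufficiently small. Constants may depend on $\varepsilon$, and all estimates are uniform in the widths. A quantity is *negligible* if it is $O(n^{-p})$ for every $p$. For a width $r$, put

$$\rho=\log r,\quad\lambda=(\log n)^2,\quad\ell=n^\varepsilon,\quad J=\rho+\ell,\quad X=X^r,\quad Y=\min_{B(0,r)}X.$$

Let $T\ge\rho$ and $h=\phi+h^{\mathcal D}$, where $\mathcal D\supset\mathbb D_T$ and $\phi$ is deterministic and harmonic in $\mathcal D$. Define $d\mathbf Q=e^{-2U_\rho}d\mathbf P/\mathbf Ee^{-2U_\rho}$. By the Markov property and (2.1), under $\mathbf Q$ we can write

$$U_j=U_T+\mathsf W(\sigma_T^2-\sigma_j^2)+O(e^{-j}),\qquad\rho\le j\le T.\tag{3.1}$$

The error is deterministic, and $\mathsf W$ is a standard Brownian motion independent of the field outside $\mathbb D_T$.

**Lemma 3.1.** *Suppose also that $T\le\rho+n$, that $\mathcal D\supset\mathbb D_{T+4}$, and that $\phi$ has oscillation at most 1 on $\mathbb D_{T+4}$. Let $r'\le e^T$ be another width.*

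(i) *Every positive moment of $e^{U_\rho-Y}$ under $\mathbf Q$ is bounded. Hence, for $p>1$ and any event $E$,*
$$\mathbf E[e^{-2Y};E]\le C_p\,\mathbf E[e^{-2U_\rho}]\,\mathbf Q(E)^{1/p}.\tag{3.2}$$

(ii) *$\mathbf Q(\mathcal R^c)$ is negligible, where $\mathcal R$ is the event that:*

- (R1) *$|U_i-U_j|\le\lambda$ for $i,j\in[\rho,T]$ with $|i-j|\le\lambda$;*
- (R2) *$|Y-U_\rho|\le\lambda$, and $\min_{\mathbb D_j}X\le U_j+\lambda$ for $j\in[\rho,T]$;*
- (R3) *$X_y^q\ge U_{\log(|y|\vee r\vee q)}-\lambda$ for $y\in\mathbb D_T$ and $q\in\{r,r'\}$;*
- (R4) *the harmonic extension of $h$ into $\mathbb D_T$ has oscillation at most $\lambda$ on $\mathbb D_{T-1}$.*

(iii) *If $\rho\ge\varepsilon n$ and $T\le J$, then $\mathbf Q(\min_{\mathbb D_T}h<\min_{\mathbb D_T}X+\frac23\log n)\le C\ell^{-4}$.*

Call an event $E$ *thin* if $\mathbf P(E,\,Y\le\log n)/\mathbf Ee^{-2U_\rho}$ is negligible. By (3.2), events of negligible $\mathbf Q$-probability are thin, and so is $\{Y<-\lambda\}$.

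We will use two implications, both valid on $\mathcal R$. First,

$$\min_{\mathbb D_T}X=Y\ge-\lambda\quad\Longrightarrow\quad U\ge-2\lambda\text{ on }[\rho,T].\tag{3.3}$$

Second, if $q\in\{r,r'\}$ and $J\vee\log q\le T'\le T$, then

$$U\ge4\lambda\text{ on }[J,T']\quad\Longrightarrow\quad X_y^q\ge2\lambda\ \text{ for all }y\in\mathbb D_{T\wedge(T'+1)}\text{ with }|y|\vee q\ge e^{J-\lambda}.\tag{3.4}$$

Let $A$ be the event that the first minimizer of $X$ on $\mathbb D_{J-\lambda}$ lies in $B(0,r)$. For an interval $I$ and a real $\beta$, define

$$\mathcal E_T(I,\beta)=A\cap\{Y\in I\}\cap\{U\ge\beta\text{ on }[J,T]\},\qquad F=\{h\ge Y+\tfrac23\log n\text{ on }\mathbb D_{J-\lambda}\}.$$

**Proposition 3.2.** *There are numbers $\gamma(n,r)\in[0,C\ell]$ with the following property. Let $T=\rho+k$ with $\varepsilon n\le k\le n$. Let $h=\phi+h^{\mathbb D_T}$, where $\phi$ is harmonic with oscillation at most $n^2$ on $\mathbb D_{T-1}$. Suppose that $a=\phi(0)-2T$ satisfies $|a|\le n^{1/3}$. Then for $|\beta|\le4\lambda$ and $I\subset(-\infty,\log n]$, up to a negligible additive error,*

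$$e^{2k+2a}\,\mathbf P(\mathcal E_T(I,\beta))=k^{-3/2}\big(a_++O(\lambda)\big)\big(\gamma(n,r)+O(\ell^{-1/3})\big)\int_I2e^{2t}dt.\tag{3.5}$$

*If $\rho\ge\varepsilon n$, the same formula holds for $\mathcal E_T(I,\beta)\cap F$.*

**Proof.** *Step 1: decoupling.* By (2.1), $\mathbf Ee^{-2U_\rho}\asymp e^{-2k-2a}$. By the gradient estimate, Lemma 3.1 applies to $h$ with $J$ in place of $T$.

On $\mathbb D_J$ write $h=\phi_J+h'$, with $\phi_J$ harmonic and $h'=h^{\mathbb D_J}$, and put $\tilde h=S_J+h'$. Under $\mathbf Q$, the field $h'$ remains independent of the field outside $\mathbb D_J$. Its law $\mathbf Q'$ is the tilt of $h^{\mathbb D_J}$ by $e^{-2U_\rho}$. Lemma 3.1 applies to $h'$ with $J-\lambda$ in place of $T$.

On (R4), the function $\phi_J-S_J$ vanishes at $0$ and has gradient $O(\lambda e^{-J})$ on $\mathbb D_{J-2}$. Multiply it by a Lipschitz cutoff equal to 1 on $\mathbb D_{J-\lambda+1}$ and to 0 outside $\mathbb D_{J-\lambda+2}$. The product has Dirichlet energy $O(\lambda^2e^{-2\lambda})$. By the Cameron–Martin formula, the $\mathbf Q$-law of the pair

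$$\big((U_j)_{J\le j\le T},\ h|_{\mathbb D_{J-\lambda+1}}\big)$$

therefore changes negligibly in total variation when $h$ is replaced by $\tilde h$ in the second coordinate.

Our events and $U_\rho$ are functions of this pair, and $U_\rho(h)=U_\rho(\tilde h)$. For both fields, $e^{2U_\rho}\mathbf 1_{Y\le\log n}$ has $L^2(\mathbf Q)$ norm $O(n^2)$. By Cauchy–Schwarz, the replacement changes the left side of (3.5) negligibly.

*Step 2: the inner field.* Put $Z=-2J-Y(h')$, so that $Y(\tilde h)=U_J-Z$. For $\tilde h$, the events $A$ and $F$ depend only on $h'$. Define a measure on configurations $h'$ by

$$\nu(E)=\mathbf E[e^{2\ell+2Z};A\cap E].$$

Since $\mathbf Ee^{-2U_\rho(h')}\asymp e^{4J-2\ell}$, (3.2) gives $\nu(E)\le C_p\mathbf Q'(A\cap E)^{1/p}$.

On $A\cap\mathcal R$, (R2) forces $U_j\ge U_\rho-2\lambda$ for $\rho\le j\le J-\lambda$. So the ballot estimate for (3.1) gives $\mathbf Q'(A)\le C\lambda\ell^{-1/2}$. Taking $p=5/4$, we find that the total mass of $\nu$ satisfies

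$$\lambda\|\nu\|=O(\ell^{-1/3}).\tag{3.6}$$

For $h'$ we have $Z=(U_J-U_\rho)+(U_\rho-Y)$, so $\nu(|Z|>\ell)$ is negligible. If $\rho\ge\varepsilon n$, then $\nu(F^c)\le C\ell^{-2}$ by Lemma 3.1(iii). Set

$$\gamma(n,r)=(2\pi)^{-1/2}\int_{|Z|\le\ell}Z_+\,d\nu.$$

*Step 3: the outer path.* On the field outside $\mathbb D_J$,
$$d\mathbf P/d\mathbf Q=\exp\big(2U_J-2a-2(k-\ell)+O(e^{-\ell})\big).$$
Let $f$ be the $\mathbf Q$-density of $U_J$ restricted to $\{U\ge\beta\text{ on }[J,T]\}$. After Step 1, the left side of (3.5) equals

$$(1+O(e^{-\ell}))\int\!\!\int_Ie^{2t}f(Z+t)\,dt\,d\nu.\tag{3.7}$$

As $f\le1$, the regions $|Z|>\ell$ and $t<-\lambda$ contribute negligibly.

For $j\ge J$, the times in (3.1) have gaps $O(e^{-\ell})$. A Brownian bridge with endpoints $O(n)$ has negligible probability of moving by $1/2$ within any such gap. We may therefore squeeze our barrier between continuous barriers at $\beta\pm1$. The reflection principle then gives, for $|v|\le2\ell$ and up to a negligible error,

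$$f(v)=\sqrt{2/\pi}\,k^{-3/2}\big(a+O(\lambda)\big)_+\big(v+O(\lambda)\big)_+\big(1+O(n^{-1/3})\big).$$

Inserting this in (3.7) and using (3.6) proves (3.5). Intersecting with $F$ changes the integral defining $\gamma(n,r)$ by $O(\ell^{-1})$. ∎

**Proposition 3.3.** *There are constants $\gamma_r$, independent of $\varepsilon$, such that $\gamma(n,r)=\gamma_r+O(n^{-\varepsilon/3})$ uniformly in $r$. Moreover $\inf_r\gamma_r>0$, and $\gamma_r$ has a finite limit $\gamma_\infty$ as $r\to\infty$.*

**Proof.** Consider the field on $V_L$, where $k=\log(L/r)\in[n/4,n]$, and let $Q=V_L^{1/4}$. Put

$$\pi(L,r,u)=\mathbf P\big(\min_QX\le-2\log L-u\big),\qquad\mathcal J_L=L^{-4}\sum_{x\in Q}e^{2\operatorname{Var}h_x-2c_0}.$$

By the potential kernel asymptotics and the invariance principle, $\mathcal J_L$ has a positive finite limit. We claim that

$$\pi(L,r,u)=\mathcal J_L\,k^{-3/2}e^{-2u}\big(u_++O(\lambda)\big)\big(\gamma(n,r)+O(\ell^{-1/3})\big)\tag{3.8}$$

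for $n^{1/5}\le u\le n^{1/4}$, and that the upper bound holds for all $|u|\le n^{1/4}$.

Add $2\log L+u$ to the field and let $T=\log L-\lambda$. Let $E_x$ be the event that $\min_QX\le0$ and the first minimizer lies in $B(x,r)$. Then $\pi(L,r,u)=r^{-2}\sum_x\mathbf P(E_x)$. By Lemma 2.1(c), points $x$ within $2e^T$ of the boundary of $Q$ contribute $O(e^{-\lambda-2u})$.

For the other $x\in Q$, move the origin to $x$. We have $r^{-2}\mathbf Ee^{-2U_\rho}\asymp L^{-2}e^{-2u}$, so thin events can be discarded. Under $\mathbf Q$, the variable $a=U_T$ is Gaussian with mean $u+O(1)$ and variance $\lambda+O(1)$. We may thus assume (R4) and $|a-u|\le\lambda$.

By (3.3), $E_x\subset\mathcal E_T((-\infty,0],-2\lambda)$ up to a thin event. Conversely, the tilt shifts the field outside $\mathbb D_{T-1}$ by at most $2\lambda+C$. Hence Lemma 2.1(c) gives
$$\mathbf Q\big(\min_{Q\setminus\mathbb D_T}X\le0\big)\le Ce^{4\lambda-2u}.$$
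For $u\ge n^{1/5}$, this and (3.4) show that $\mathcal E_T((-\infty,0],4\lambda)\subset E_x$ up to a thin event.

Now apply Proposition 3.2 given the field outside $\mathbb D_T$. The weight $e^{-2a}$ turns the law of that field into its $\mathbf Q$-law, and

$$r^{-2}\,\mathbf Ee^{-2(T-\rho)-2a}=(1+O(e^{-T}))\,L^{-4}e^{-2u+2\operatorname{Var}h_x-2c_0}.$$

Summing over $x$ proves the claim.

*Convergence in $n$.* For $n\le n'\le2n$, apply (3.8) with both parameters, choosing $k\in[n/2,n]$ and $u=n^{1/4}$. This gives $|\gamma(n,r)-\gamma(n',r)|\le Cn^{-\varepsilon/3}$. Dyadic summation yields $\gamma_r$ and the rate. The left side of (3.8) does not involve $\varepsilon$, so neither does $\gamma_r$.

*Positivity.* By Lemma 2.1(d), $\pi(L,r,u)\ge1/2$ for $u=-\frac34\log k-C$. The upper bound in (3.8) then gives $\gamma_r\ge c/\lambda-Cn^{-\varepsilon/3}$. This is positive for a large fixed $n$.

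*Convergence in $r$.* For $s\in(0,1/4)$ and the centered field, put
$$M_L(s)=\min_{y\in Q}\max_{B(y,\lfloor sL\rfloor)}h-m_L.$$
Given $s<s'$, take finitely many squares of side $(s+s')L/2$ centered on a fine macroscopic net of $Q$. The least of their centered maxima lies between $M_L(s)$ and $M_L(s')$, and it converges in law by (K2). Hence $M_L(s)$ is tight, and

$$\limsup_L\mathbf Ef(M_L(s))\le\liminf_L\mathbf Ef(M_L(s'))$$

for bounded continuous increasing $f$. Using a countable determining family of such $f$, we see that $M_L(s)$ converges in law for all but countably many $s$.

Fix $n$, choose such an $s$ with $\log(1/s)\in(n/2,n)$, and let $r=\lfloor sL\rfloor$. Then $\min_QX+2\log L=M_L(s)-4\log s+o(1)$. So $\pi(L,r,u)$ converges as $L\to\infty$ for almost every $u$. By (3.8), $\limsup_r\gamma_r-\liminf_r\gamma_r\le Cn^{-\varepsilon/3}$, and $n$ is arbitrary. ∎

The constant in the theorems is $c_*=\gamma_\infty/\gamma_1$.

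## 4. Comparing spikes with single sites

From now on $n=\log N$ and $W=V_N^l$. Let $b=b_N\ge0$, and let $\mathbf P^b$ be the law of the field on $V_N$ with boundary value $b$. For $W'\subset W$, write $\mathbf P_{W'}=\mathbf P^b(\,\cdot\mid h\ge0\text{ on }W')$.

We first need a lower bound on the mean that holds up to the edge of the wall.

**Lemma 4.1.** *Let $W'$ be $W$, or $W$ with a disc of radius $Ne^{-\lambda}$ removed. Then $\mathbf E_{W'}h_y\ge2n-C\log n$ for all $y$ within distance $10Ne^{-\lambda}$ of $W$.*

**Proof.** Given the other heights, $h_y$ has conditional mean at least the average of its neighbors. So $\mu(y)=\mathbf E_{W'}h_y$ is superharmonic, and hence nonnegative.

Fix a large $p$, and put $L=Nn^{-p}$ and $\mu_*=2n-(2p+10)\log n$. Let $x_1,\dots,x_M$ be $3L$-separated points at distance more than $2L$ from the complement of $W'$, with $\mu(x_i)\le\mu_*$. We show that $M\le Cn^3$.

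Let $\phi_i$ be the harmonic extension of $h$ into the disc of radius $L$ around $x_i$. Call $i$ *low* if $\phi_i\le\mu_*+2$ on $B(x_i,\lfloor L/n^2\rfloor)$. Under $\mathbf P_{W'}$ we have $\phi_i\ge0$ and $\mathbf E_{W'}\phi_i(x_i)\le\mu_*$. By Markov's inequality, $\phi_i(x_i)\le\mu_*+1$ with probability at least $1/(2n)$. In that case $i$ is low, by the gradient estimate. Therefore, with probability at least $1/(4n)$, at least $M/(4n)$ indices are low.

Under $\mathbf P^b$, condition on the field outside the discs. Since $\mu_*+2\le m_{L/n^2}-\log n$, (K1) shows that each low disc independently contains a negative value with probability at least $1/3$. Also $\mathbf P^b(h\ge0\text{ on }W')\ge e^{-Cn^2}$ by [5, Theorem 3] and monotonicity. Thus

$$\frac1{4n}\le e^{Cn^2}(2/3)^{M/(4n)},$$

which gives $M\le Cn^3$.

It follows that the subharmonic function $f=(\mu_*-\mu)_+\le2n$ vanishes on all but $O(N^2n^{-p})$ points of $W$. Let $Nn^{-p/3}\le R\le cN$, and let $y$ be within distance $R$ of $W$. Then $f$ has at least $cR^2$ zeros within distance $2R$ of $y$.

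Before traveling distance $4R$, a walk from $y$ spends expected time at least $cR^2$ at these zeros. From any starting point in that disc, the expected exit time is $O(R^2)$. So the walk hits a zero with probability at least some $c'>0$ independent of $p$. Hence

$$\max_{\operatorname{dist}(\cdot,W)\le R}f\le(1-c')\max_{\operatorname{dist}(\cdot,W)\le6R}f.$$

Iterate this $\frac p3\log_6n-O(1)$ times. For large $p$ we obtain $f\le1$ within distance $Nn^{-p/3}$ of $W$. ∎

Together with Lemma 2.1(c) and (K3), this gives

$$\mathbf E_{W'}e^{-2X^q(\Gamma)}\le n^Cq^2N^{-2},\qquad\mathbf E_{W'}e^{-2j-2U_j}\le n^CN^{-2}.\tag{4.1}$$

Here $q\le Ne^{-\lambda}$, the $q$-cell $\Gamma$ is within distance $Ne^{-\lambda}$ of $W$, $0\le j\le n-\lambda$, and $U_j$ is centered at any point of $W$.

Fix $\theta\in(0,1)$ and a partition of the unit square into finitely many axis-parallel rectangles. Attach to each rectangle a constant $\psi>0$ and a sequence of widths $r=r_N$ with $\log r/n\to\theta$. A site $y$ inherits the values $\psi$ and $r$ of the rectangle containing $y/N$. Given $\Lambda=\Lambda_N\in[1,n]$, define

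$$\xi_y=\frac{\Lambda}{\psi}\big(e^{2h_y}-1\big),\qquad\zeta_y=\frac{c_*\Lambda}{(1-\theta)^{3/2}\psi}\,e^{2X_y^r}.\tag{4.2}$$

**Proposition 4.2.** *Suppose that $\mathbf P_W(\min_W\xi>s)\to H_0(s)$ for all $s\ge0$, where $H_0$ is continuous. Then $\mathbf P_W(\min_W\zeta>s)\to H_0(s)$ for all $s\ge0$.*

**Proof.** We show that

$$H_N(s,t)=\mathbf P_W\big(\min_W\xi>s,\ \min_W\zeta>t\big)$$

is asymptotically a function of $s+t$. Write $\alpha_N\lesssim\beta_N$ for $\alpha_N\le(1+o(1))\beta_N+o(1)$. We will construct $K_N\ge0$, nonincreasing in both variables, such that for fixed $0\le s<s'$ and $0\le t<t'$,

$$(s'-s)K_N(s',t)\lesssim H_N(s,t)-H_N(s',t)\lesssim(s'-s)K_N(s,t),\tag{4.3}$$

$$(t'-t)K_N(s,t')\lesssim H_N(s,t)-H_N(s,t')\lesssim(t'-t)K_N(s,t).\tag{4.4}$$

The left inequality in (4.4) is needed, and claimed, only for $t>0$. Take $\varepsilon<\frac12\min(\theta,1-\theta)$, small enough for Section 3.

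*Localization.* Put $T_0=n-\lambda$ and $T_1=n-2\lambda$. Let $W^\circ$ consist of the points of $W$ farther than $2e^{T_0}$ from the boundary of $W$ and from the sides of the dilated rectangles. For $x\in W^\circ$, define a width $q$ and an event $E_x$ as follows.

- For (4.3), $q=1$. The event $E_x$ says that $\min_W\zeta>t$, that $\min_W\xi\in(s,s']$, and that $x$ is the first minimizer of $\xi$.
- For (4.4), $q=r$. The event $E_x$ says that $\min_W\xi>s$, that $\min_W\zeta\in(t,t']$, and that the first minimizer of $\zeta$ lies in $B(x,r)$.

We use the notation of Section 3 with origin $x$ and width $q$. The second width is the other element of $\{1,r\}$. Let $I$ be the interval of values of $X^q$ corresponding under (4.2) to $(s,s']$ or $(t,t']$, respectively. It is bounded above by a constant.

By (4.1), the probability that $X^q\le\log n$ somewhere in $W$ within $3e^{T_0}$ of the excluded boundaries is at most $n^Ce^{-\lambda}$. Next, let $\mathbf P_x=\mathbf P_{W\setminus\mathbb D_{T_0}}$. By (4.1), $\mathbf P_x(h\ge0\text{ on }W)\ge1-n^Ce^{-2\lambda}$. Since $E_x$ implies $h\ge0$ on $W$, the increment of $H_N$ under consideration equals

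$$(1+o(1))\sum_{x\in W^\circ}q^{-2}\,\mathbf P_x(E_x)+o(1).\tag{4.5}$$

Under $\mathbf P_x$, given the field outside $\mathbb D_{T_0}$, the field inside is $\phi+h^{\mathbb D_{T_0}}$ with $\phi\ge0$ harmonic. Suppose first that $U_{T_0}\le\lambda^2$. Then $\phi(x)\le3n$, so $\phi$ has oscillation $O(ne^{-\lambda})$ on $\mathbb D_{T_1+4}$. Lemma 3.1 applies conditionally with $T=T_1$. By (4.1) with $j=\log q$, thin events contribute $o(1)$ to (4.5).

If instead $U_{T_0}>\lambda^2$, multiply $\phi$ by the constant less than 1 that makes $U_{T_0}=\lambda^2$. This increases the conditional probability of $\{Y\le\log n\}$, which by (3.2) is then at most $Cn^2q^2e^{-2T_0-2\lambda^2}$. So this case also contributes $o(1)$, and we discard it below.

*A common outer scale.* Let $\tau$ be the largest nonnegative $j\in\{T_1-1,T_1-2,\dots\}$ with $U_j\ge\lambda^2$, and let $\tau=0$ if there is none. Define

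$$\mathcal O_x(s,t)=\big\{\tau\ge n-\sqrt n,\ \ U_\tau\le2\lambda^2,\ \ \xi>s\text{ on }W\setminus\mathbb D_\tau,\ \ \zeta>t\text{ on }W\setminus\mathbb D_{\tau+1}\big\},$$

$$K_N(s,t)=\frac{\gamma_1}{n^{3/2}\Lambda}\sum_{x\in W^\circ}\psi\,\mathbf E_x\big[U_\tau e^{-2\tau-2U_\tau};\ \mathcal O_x(s,t)\big].$$

Neither object depends on $q$.

The event $\mathcal O_x(s,t)\cap\{\tau=j\}$ is determined by the field outside $\mathbb D_j$. On it, the harmonic extension into $\mathbb D_j$ is nonnegative and at most $3n$ at $x$. By Harnack's inequality, Proposition 3.2 applies conditionally with $T=\tau$ and $a=U_\tau\ge\lambda^2$. The two cases are:

- if $q=1$, then $k\sim n$, $\gamma(n,q)\to\gamma_1$ and $\int_I2e^{2v}dv=(s'-s)\psi/\Lambda$;
- if $q=r$, then $k\sim(1-\theta)n$, $\gamma(n,q)\to c_*\gamma_1$ and $\int_I2e^{2v}dv=(t'-t)(1-\theta)^{3/2}\psi/(c_*\Lambda)$.

Let $\delta$ be $s'-s$ or $t'-t$, respectively. In both cases, for $|\beta|\le4\lambda$ and $\bar s,\bar t\ge0$,

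$$\sum_{x\in W^\circ}q^{-2}\,\mathbf P_x\big(\mathcal O_x(\bar s,\bar t)\cap\mathcal E_\tau(I,\beta)\big)=(1+o(1))\,\delta\,K_N(\bar s,\bar t)+o(1).\tag{4.6}$$

The negligible errors in (3.5) were summed using (4.1). When $q=r$, we may also intersect with $F$.

*Upper bounds.* By (3.3), outside a thin event $E_x$ implies $U\ge-2\lambda$ on $[\log q,T_1]$. By (3.1), under $\mathbf Q$ the path stays in $[-2\lambda,\lambda^2]$ for $\sqrt n/2$ unit steps with probability at most $e^{-c\sqrt n/\lambda^4}$. As $U_{T_0}\le\lambda^2$, the probability that it overshoots $2\lambda^2$ at $\tau$ is negligible too. Thus, up to a thin event,
$$E_x\subset\mathcal O_x(s,t)\cap\mathcal E_\tau(I,-2\lambda).$$
Now (4.5) and (4.6) give both upper bounds.

*Lower bounds.* Let $q=1$. On $\mathcal R\cap\mathcal O_x(s',t)\cap\mathcal E_\tau(I,4\lambda)$, (3.4) gives $h\ge2\lambda$ on $\mathbb D_\tau\setminus\mathbb D_{J-\lambda}$. Since $r\ge e^J$, it also gives $X^r\ge2\lambda$ on all of $\mathbb D_{\tau+1}$. So $E_x$ occurs.

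Let $q=r$ and $t>0$. On $\mathcal R\cap\mathcal O_x(s,t')\cap\mathcal E_\tau(I,4\lambda)\cap F$, both $h$ and $X^r$ are at least $2\lambda$ on $\mathbb D_{\tau+1}\setminus\mathbb D_{J-\lambda}$. Since $\Lambda\le n$, we have $Y\ge-\frac12\log n-C$. Hence $F$ gives

$$h\ge\tfrac16\log n-C\quad\text{on }\mathbb D_{J-\lambda}.$$

Thus the field near the spike clears the wall, $\xi>s$ there, and again $E_x$ occurs. This proves (4.3) and (4.4).

*Conclusion.* By (4.3), $\limsup K_N(s,0)\le1/s$ for $s>0$. From any subsequence, extract one along which $H_N$ and $K_N$ converge at the rational points of $(0,\infty)\times[0,\infty)$. The limit $H$ is locally Lipschitz there, and by monotonicity $H_N\to H$ on that whole set.

The limit of $K_N$ extends to a function $K$ that is monotone in each variable, and hence continuous almost everywhere. At its continuity points, (4.3) and (4.4) give $\partial_sH=\partial_tH=-K$. Therefore $H(s,t)=H(s+t,0)=H_0(s+t)$. Finally,

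$$0\le H_N(0,t)-H_N(s,t)\le1-H_N(s,0).$$

Let $N\to\infty$ and then $s\downarrow0$. ∎

## 5. Theorem 1.3: the field without a wall

We lift the field until the wall is barely felt. Let $\theta=(1-\eta)/2$, and apply Proposition 4.2 with

$$b=m_N+u,\qquad\Lambda=\psi=1,\qquad r=\lfloor zN^\theta\rfloor+1,$$

where $u$ is a large constant. By (K2) and symmetry, its hypothesis holds with

$$H_0(s)=\mathbf P\big(e^{2(u-\mathcal M)}>1+s\big)\big/\mathbf P(\mathcal M\le u).$$

Again by symmetry, $\mathbf P(D_N(\eta)\le zN^\theta)$ is the $\mathbf P^b$-probability that $\min_WX^r$ exceeds

$$b-2\eta n-m_r-2\log r=u-4\log z+\tfrac34\log\theta+o(1).$$

This event is $\{\min_W\zeta>c_\eta z^{-8}e^{2u}(1+o(1))\}$. Its $\mathbf P_W$-probability tends to

$$\mathbf P\big(e^{-2\mathcal M}>e^{-2u}+c_\eta z^{-8}\big)\big/\mathbf P(\mathcal M\le u).$$

The total variation distance between $\mathbf P_W$ and $\mathbf P^b$ tends to $\mathbf P(\mathcal M>u)$. Letting $u\to\infty$ gives the limit $\mathbf P(c_\eta e^{2\mathcal M}<z^8)$. ∎

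## 6. Theorems 1.1 and 1.2: the conditioned field

Now $b=0$, so that $\mathbf P_W=\mathbf P^+$.

### 6.1. The lowest site

**Lemma 6.1.** *For every smooth $\psi\ge0$ with compact support in $(0,1)^2$,*

$$\mathbf P^+\big(2n\,h_y\ge\psi(y/N)\text{ for all }y\in W\big)\longrightarrow\exp\Big(-\int\psi\,d\kappa\Big).$$

**Proof.** Let $\mu=\mathbf E^+h$. With boundary value $2n+\sqrt n$, the field is nonnegative on $W$ with probability at least $1/2$. So FKG gives

$$\mu(y)\le2n+\sqrt n+2\mathbf E|h_y|\le2n+C\sqrt n.$$

With Lemma 4.1, this shows that $\mu/(2n)\to1$ uniformly on $W$. The function $\mu$ is harmonic off $W$ and vanishes on the boundary of $V_N$. By the invariance principle, $\mu(\lfloor Nx\rfloor)/(2n)\to\mathfrak p(x)$ boundedly.

Put $f=\psi(\cdot/N)/(2n)$. Then $\langle f,f\rangle\to0$, and summation by parts gives

$$\langle\mu,f\rangle\longrightarrow-\frac1{2\pi}\int\mathfrak p\,\Delta\psi=\int\psi\,d\kappa.$$

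By the Cameron–Martin formula, the probability in question equals $\mathbf E^+\exp(-\langle h,f\rangle-\frac12\langle f,f\rangle)$. By Jensen's inequality and (K3), this lies between $\exp(-\langle\mu,f\rangle-\frac12\langle f,f\rangle)$ and $\exp(-\langle\mu,f\rangle)$. ∎

### 6.2. The widest spike

**Proof of Theorems 1.1 and 1.2.** Partition the unit square into rectangles $R_1,\dots,R_m$ with $\kappa(\partial R_i)=0$. Define $D_{N,i}$ as in (1.1) with the further restriction $x/N\in R_i$, and with $\sup\emptyset=0$. Given $z_1,\dots,z_m>0$, take $\theta=(1-\eta)/2$ and $\Lambda=n$, and attach to $R_i$ the values

$$r_i=\lfloor z_iw_N\rfloor+1,\qquad\psi_i=c_\eta z_i^{-8}.$$

The condition $\xi_y>s$ reads $2nh_y>n\log(1+s\psi/n)=s\psi+o(1)$. Approximating $\psi$ on $\mathcal W$ from both sides by smooth functions, Lemma 6.1 verifies the hypothesis of Proposition 4.2 with

$$H_0(s)=\exp\Big(-s\sum_i\psi_i\,\kappa(R_i)\Big).$$

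For $y/N\in R_i$, the inequality $\max_{B(y,r_i)}h>2(1-\eta)n$ is equivalent to

$$\zeta_y>\frac{c_*\,n\,N^{4(1-\eta)}(\log r_i)^{3/2}}{(1-\theta)^{3/2}\,\psi_i\,r_i^8}.$$

Since $w_N^8=N^{4(1-\eta)}n^{5/2}$ and $\theta/(1-\theta)=(1-\eta)/(1+\eta)$, the right side tends to 1. Proposition 4.2 therefore gives

$$\mathbf P^+\big(D_{N,i}\le z_iw_N\text{ for all }i\big)\longrightarrow\prod_i\exp\big(-c_\eta\,\kappa(R_i)\,z_i^{-8}\big).\tag{6.1}$$

The case $m=1$ is Theorem 1.1.

In general, the limits in (6.1) are independent Fréchet variables of the same index, equal to zero when $\kappa(R_i)=0$. Their maximum is attained at a unique index. This index equals $i$ with probability $\kappa(R_i)/\kappa(\mathcal W)$, independently of the value of the maximum. Since the partition can be arbitrarily fine, Theorem 1.2 follows. ∎

## 7. Gaussian estimates

**Proof of Lemma 2.1.** (a) We may assume that $j$ is large. The extension $\phi_j$ has covariance $G_{\mathcal D}-G_{\mathbb D_j}$. By (2.2), $\phi_j-\phi_j(0)$ has bounded variance on $\mathbb D_{j-1/2}$. By Harnack's inequality for harmonic measure, its maximal modulus on $\mathbb D_{j-1}$ is at most a constant times an average of its modulus over the boundary of $\mathbb D_{j-3/4}$. This average has a Gaussian tail by Jensen's inequality.

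Since $S_{j+3}-S_j$ has bounded variance, it follows that if $\mathcal D\supset\mathbb D_{j+3}$, then

$$h^{\mathcal D}=S_j+h^{\mathbb D_{j+3}}+\chi\ \text{ on }\mathbb D_{j+2},\qquad\mathbf P(\max|\chi|>z)\le Ce^{-cz^2}.\tag{7.1}$$

(b) We use independent sub-boxes, in the spirit of [10]. If $z\ge\sqrt R$, the Gaussian tail at a single site suffices. Otherwise, for large $z$, place $\lfloor z\rfloor^2$ nonadjacent boxes of side comparable to $R/z$ in $B$. Write $h^{\mathcal D}$ as the sum of independent free fields in these boxes and an independent remainder $\phi$.

By (K1), each of these fields exceeds $m_R-z/2$ in the middle half of its box with probability at least $1/4$. So, except with probability $e^{-cz^2}$, we can select such a site $y$ independently of $\phi$. Since $\operatorname{Var}\phi(y)\le\log z+C$, the probability that $\phi(y)\le-z/2$ is at most $e^{-cz^2/\log z}$.

(c) Let $D$ be a disc of radius $r$ centered in $\Gamma$, and let $\phi$ be the harmonic extension of $h$ into $D$. By FKG, replacing the field in $D$ by $\phi+h^D$, with $h^D$ independent, can only increase the expectation. Evaluating at the maximizer of $h^D$ in $\Gamma$ and using (b), we obtain

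$$\mathbf Ee^{-2X^r(\Gamma)}\le Cr^4\max_{y\in\Gamma}\mathbf Ee^{-2\phi(y)}.$$

The unconditioned variance of $\phi(y)$ is $G_{\mathcal D}(y,y)-\log r+O(1)$. Now apply (K3).

(d) Let $K$ be a large integer, chosen below. If $R\le10Kr$, apply (K1) to $X_0^r$. Otherwise put $M=\lfloor R/(Kr)\rfloor$. Take an $M\times M$ array of points $x_u\in B(0,R)$ with spacing $Kr$, and let $B_u=B(x_u,r)$.

Let $\bar h_u$ be the average of $h$ under the normalized equilibrium measure of $B_u$ in $\mathcal D$. Its covariance with $h_y$ is constant on $B_u$, so $\bar h_u$ is independent of $h^{\perp,u}=(h-\bar h_u)|_{B_u}$. Averaging that covariance uniformly over $B_u$ and using (2.2) gives $\operatorname{Var}\bar h_u=\log(R/r)+O(1)$. Likewise, $\bar h_u-S_{\log r}$ has bounded variance when $S_{\log r}$ is centered at $x_u$. By (7.1) and (K1),

$$\mathbf P\big(\max h^{\perp,u}\ge m_r+z\big)\le Ce^{-cz}.\tag{7.2}$$

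Covariances between distinct blocks $B_u,B_{u'}$ are at most $\log(M/|u-u'|)+C$, with $C$ independent of $K$. Let $(\omega_u)$ be the free field of a box of side $3M$, restricted to its central $M\times M$ box, plus one independent centered Gaussian variable. Choose the variance of this variable to be a constant so large that $\operatorname{Cov}(\omega_u,\omega_{u'})$ exceeds the above bound. Then choose $K$ so that $\operatorname{Var}\omega_u\le\operatorname{Var}\bar h_u$.

On $B_u$, let $h^*$ be the sum of $\omega_u$, a centered Gaussian variable of variance $\operatorname{Var}\bar h_u-\operatorname{Var}\omega_u=O(1)$, and a copy of $h^{\perp,u}$. All added terms are independent of each other and of $\omega$. Then $h^*$ and $h$ have equal covariances within blocks, and $h^*$ has larger covariances between blocks. In this situation Gordon's inequality [15] states that

$$\mathbf P\big(\min_u\max_{B_u}h\ge t\big)\le\mathbf P\big(\min_u\max_{B_u}h^*\ge t\big).$$

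Consider the index minimizing $\omega$. By (b) and (7.2), the right side is at most $Ce^{-cz}$ for $t=m_r-m_M+z$. This proves (d). ∎

**Proof of Lemma 3.1.** The tilt shifts $h_y$ by $-2\operatorname{Cov}(S_\rho,h_y)$. This covariance equals $G_{\mathcal D}(0,y)$ outside $\mathbb D_\rho$ and is harmonic inside. By (2.2), it is $G_{\mathcal D}(0,0)-\log(|y|\vee r)+O(1)$ on $\mathbb D_{T+3}$.

Thus (R4) follows from Lemma 2.1(a), while (R1) follows from (3.1). Moreover, by (7.1), under $\mathbf Q$ we have for $\rho\le j\le T$

$$h_y=S_j+h_y^{(j)}+2\big(\log(|y|\vee r)-j\big)+\chi_y^{(j)},\qquad y\in\mathbb D_{j+2}.\tag{7.3}$$

Here $h^{(j)}$ has the law of $h^{\mathbb D_{j+3}}$, and $\max|\chi^{(j)}|$ has a uniformly Gaussian tail.

Take $j=\rho$ and apply Lemma 2.1(b) to the boundedly many $r$-cells in $\mathbb D_{\rho+1}$. This gives $\mathbf Q(U_\rho-Y>z)\le Ce^{-cz^{3/2}}$, and (i) follows by Hölder's inequality. By (K1), also $\mathbf Q(Y-U_\rho>z)\le Ce^{-cz}$.

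The deterministic term in (7.3) is at most 4. So Lemma 2.1(d) gives

$$\mathbf Q\Big(\min_{\mathbb D_j}X\ge U_j+\tfrac34\log(2+j-\rho)+z\Big)\le Ce^{-cz}.\tag{7.4}$$

Next suppose that $j-1<\log(|y|\vee r\vee q)\le j$. Then $B(y,q)$ contains a $q$-cell on which the deterministic term is bounded below: for $q\ge100$ and $|y|<2q$, choose the cell at distance at least $q/10$ from the origin. There are $O(e^{2j}/q^2)$ cells in $\mathbb D_{j+1}$. By Lemma 2.1(c) for $h^{(j)}$, the probability that $X_y^q\le U_j-z$ for some such $y$ is at most $Ce^{-cz}$.

Apply the last two bounds with $z=\lambda/2$ to $O(n)$ values of $j$ at unit spacing, and interpolate using (3.1). This gives (R2) and (R3).

For (iii), (7.3) and (K1) show that, except with probability $Ce^{-cz}$,

$$h_y\ge U_j+\tfrac34\log j-z\quad\text{whenever }j-1<\log(|y|\vee r)\le j.$$

Combine this with (7.4), for $z=\frac1{30}\log n$ and the at most $\ell+1$ values $j=T,T-1,\dots$ in $[\rho,T]$. Except with probability $C\ell n^{-c/30}$,

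$$\min_{\mathbb D_T}h-\min_{\mathbb D_T}X\ge\Big(\tfrac34-\tfrac34\varepsilon-\tfrac1{15}\Big)\log n-C\ge\tfrac23\log n.$$

The constant $c$ is absolute, so the exceptional probability is $O(\ell^{-4})$ once $\varepsilon\le c/150$. ∎

## 8. Concluding remarks and an open problem

(i) By [13], the conditioned field has height close to $m_N$ in the bulk, so it is natural to compare it with the free field lifted by $m_N$. The argument of Section 5, with $r$ of order $N^{(1-\eta)/2}(\log N)^{3/16}$, shows that this is the order of (1.1) for the lifted field. The wall therefore widens the widest spike by a further factor $(\log N)^{1/8}$.

(ii) By (6.1), spikes centered in a fixed compact subset of the interior of $\mathcal W$ have width $o(w_N)$ in probability. We expect the widest of them to be of order $N^{(1-\eta)/2}(\log N)^{3/16}$, but we do not prove this here.
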